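\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}
\newcommand{\defi}[1]{\textsf{#1}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calA}{{\mathcal A}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calQ}{{\mathcal Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Weak approximation at almost all primes]{Weak approximation at almost all primes on diagonal del Pezzo surfaces of degree $1$}
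\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G35; Secondary 14G05, 14G12, 11G05}

\begin{abstract}
Let $X$ be a del Pezzo surface $w^2=z^3+Ax^6+By^6$ over $\Q$ whose rational points are Zariski dense. We show that they are dense in $X(\R)\times X(\Q_p)$ for $100\%$ of primes $p$. More generally, for each $r$, weak approximation holds at $100\%$ of the sets of $r$ primes. The proof uses no unproved conjecture and no rational curve on $X$. It moves points along two families of elliptic curves and controls their orders modulo $p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Del Pezzo surfaces of degree $1$: a sample result}
A conjecture of Colliot-Th\'el\`ene predicts that a del Pezzo surface over $\Q$ with a rational point satisfies \defi{weak-weak approximation}: its rational points should be dense in $\prod_{p\in S}X(\Q_p)$ for every finite set $S$ of sufficiently large primes. The known proofs in low degree use families of rational curves defined over $\Q$. On most surfaces of degree $1$ no such family is available.

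V\'arilly-Alvarado \cite{VA11} studied isotrivial surfaces of degree $1$ by means of root numbers, with the diagonal surfaces as his main example. Assuming finiteness of Tate--Shafarevich groups, he proved Zariski density for most of them. He also obtained a substitute for weak-weak approximation, which approximates the \emph{fiber} containing a $p$-adic point but not the point itself. In this paper we approximate the points.

\begin{theorem}\label{T:sample}
Let $A,B$ be nonzero integers, and let $X\subset\PP_\Q(1,1,2,3)$ be the del Pezzo surface
\begin{equation}\label{eq:X}
w^2=z^3+Ax^6+By^6 .
\end{equation}
Suppose that $X(\Q)$ is Zariski dense. Then $X(\Q)$ is dense in $X(\R)\times X(\Q_p)$ for all primes $p$ outside a set of density zero. More generally, for each $r\geq1$, it is dense in
\[
X(\R)\times\prod_{p\in S}X(\Q_p)
\]
for $100\%$ of the sets $S$ of $r$ primes, ordered by their largest element.
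\end{theorem}

See \S\ref{S:results} for a quantitative statement and an explicit condition on $S$.

\begin{remark}\label{R:first}\
\begin{enumerate}
\item[(i)] By Desjardins and Winter \cite{DW}, the hypothesis holds as soon as $X$ has one rational point with $xy\neq0$ that has infinite order on its anticanonical fiber.
\item[(ii)] Some primes must be excluded, since diagonal surfaces can fail weak approximation \cite{VA08}.
\item[(iii)] The theorem falls short of weak-weak approximation, because the sets $S$ that we miss are not merely those containing one of finitely many primes. We also prove no new case of Zariski density.
\end{enumerate}
\end{remark}

\subsection{Two families of elliptic curves}
The fibers of $t=x/y$ are curves of genus one with $j$-invariant $0$. The surface $X$ carries a second family of such curves $\Gamma_Q$, indexed by points $Q\in X$, which was found in \cite{DW}. Applying the group laws of the two families in turn, one spreads a single rational point over $X$. The difficulty is to know where the new points land in $X(\Q_p)$: this depends on their orders modulo $p$, and on whether they satisfy a Wieferich-type congruence modulo $p^2$.

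Isotriviality makes these questions accessible, since at most six groups $E(\F_p)$ occur. We first show that the order of a point almost always grows by a power when we pass from one family to the other. The tool for this is a Stepanov-type bound for curves in a product of elliptic curves. Once the orders are large, character sums let us reach every residue class other than the cusps of the singular fibers. In particular we reach classes where $\Gamma_Q$ has additive reduction, and there the Wieferich problem disappears. A second pass through the argument then gives $p$-adic density.

\subsection*{Outline of the paper}
In \S\ref{S:results} we state our results and discuss related work. In \S\ref{S:cubics} we study the curves $\Gamma_Q$. The Stepanov-type bound is proved in \S\ref{S:stepanov}, and the counting lemmas in \S\ref{S:regular}. We prove Theorem~\ref{T:main} in \S\ref{S:main}. In \S\ref{S:count} we show that it applies to almost all sets of primes.

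\section{Main results}\label{S:results}

Throughout, $X$ is the surface \eqref{eq:X} and $O=[0:0:1:1]$. We write $E_d$ for the curve $y^2=x^3+d$, and put $F(t)=At^6+B$. The fiber $X_s$ of $t=x/y$ over $s\in\PP^1$ is a Weierstrass cubic with origin $O$; for $s\neq\infty$ it is $E_{F(s)}$. The \defi{cusps} of $X$ are the six points with $z=w=0$, that is, the singular points of the singular fibers.

\subsection{Separated sets of primes}
For a prime $p\geq 11$, let $Y_p=\exp((\log p)^{1/3})$. For $d\in\F_p^\times$, write
\[
\#E_d(\F_p)=m_{p,d}\,n_{p,d},
\]
where the prime factors of $m_{p,d}$ are at most $Y_p$ and those of $n_{p,d}$ exceed $Y_p$. Let $\calL_p$ consist of $p$ and the primes dividing some $n_{p,d}$.

Fix a rational point $P_0$ of infinite order on a smooth fiber. We say that a prime $p$ of good reduction for this fiber is \defi{typical} if
\begin{enumerate}
\item[(T1)] $m_{p,d}\leq\exp((\log p)^{2/3})$ for all $d$;
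\item[(T2)] $n_{p,d}$ is squarefree and prime to $p$ for all $d$;
\item[(T3)] $P_0$ has order at least $p^{1/4}$ modulo $p$.
\end{enumerate}
A finite set $S$ of typical primes is \defi{separated} if $\sum_{p\in S}Y_p^{-1/2}\leq1$ and, for distinct $p,p'\in S$, no prime of $\calL_p$ divides $p'\prod_d\#E_d(\F_{p'})$.

\begin{theorem}\label{T:main}
Suppose that $X(\Q)$ is Zariski dense. For a suitable choice of $P_0$, there is a constant $p_0$ such that $X(\Q)$ is dense in $X(\R)\times\prod_{p\in S}X(\Q_p)$ for every nonempty separated set $S$ of primes greater than $p_0$.
\end{theorem}

\begin{theorem}\label{T:count}
Suppose that $X(\Q)$ is Zariski dense.
\begin{enumerate}
\item[(i)] There is a constant $c>0$ such that, for each $r\geq 1$, the number of sets $S$ of $r$ primes $p\leq T$ for which $X(\Q)$ is not dense in $X(\R)\times\prod_{p\in S}X(\Q_p)$ is
\[
O_{X,r}\bigl(T^r\exp(-c(\log T)^{1/3})\bigr).
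\]
\item[(ii)] There is an infinite set $\mathcal P$ of primes such that $X(\Q)$ is dense in $X(\R)\times\prod_{p\in\mathcal P}X(\Q_p)$.
\end{enumerate}
\end{theorem}

Theorem~\ref{T:sample} follows from (i) and the prime number theorem.

\subsection{Surfaces to which the theorems apply}

\begin{corollary}\label{C:cases}
The conclusions of Theorems~\ref{T:sample} and~\ref{T:count} hold in the following cases.
\begin{enumerate}
\item[(i)] The curve $E_{A+B}$ is smooth of positive rank. This happens for a positive proportion of the pairs $(A,B)$.
\item[(ii)] Tate--Shafarevich groups of elliptic curves over $\Q$ with $j$-invariant $0$ are finite, and either $3A/B$ is not a square, or $\gcd(A,B)=1$ and $9\nmid AB$.
\end{enumerate}
\end{corollary}

\begin{proof}
In case (i), Zariski density follows from Remark~\ref{R:first}(i). A positive proportion of the curves $E_d$ have rank one, by Kriz and Li \cite{KL}. In case (ii), Zariski density is \cite[Theorem~1.1]{VA11}.
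\end{proof}

\begin{example}
All smooth rational fibers of $w^2=z^3+6(27x^6+y^6)$ have root number $+1$ \cite[Example~7.2]{VA11}, so root numbers give no approximation statement for this surface. The point $[1:1:1:13]$ has infinite order on $E_{168}$, so Corollary~\ref{C:cases}(i) applies.
\end{example}

\subsection{Weak-weak approximation and related work}
Weak-weak approximation is known for del Pezzo surfaces of degree $2$ with a general rational point \cite{DSW1}, and for general surfaces of degree $1$ with a conic bundle \cite{DS}. Unirational surfaces of degree $1$ and Picard rank one were recently constructed in \cite{CLOP}, but a general diagonal surface is not known to be unirational.

The closest earlier result is due to Demeio, Streeter and Winter \cite{DSW2}. Using the curves $\Gamma_Q$, they prove that Zariski density implies the Hilbert property for a family containing the surfaces \eqref{eq:X}. They remark that the Hilbert property is usually regarded as the limit of methods that produce only curves of genus one. For diagonal surfaces over $\Q$, Theorem~\ref{T:sample} is stronger. Indeed, a thin set fails to be dense in $\prod_{p\in S}X(\Q_p)$ for a positive proportion of the sets $S$ of some fixed size; see the proof of \cite[Theorem~3.5.3]{Serre}.

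Several of our ideas have precedents. Increasing orders by alternating between fibrations, and then applying Weil's bound, is the strategy of Bourgain, Gamburd and Sarnak for the Markoff surface \cite{BGS}. Proposition~\ref{P:stepanov} is an elliptic counterpart of a bound of Corvaja and Zannier for tori \cite{CZ}. Character sums on elliptic curves are used to find generators in \cite{KS}. Additive reduction was used by Pannekoek to prove $p$-adic density on Kummer surfaces \cite{Pan}; see \cite{KNS} for recent results on those surfaces.

\section{A family of plane cubics}\label{S:cubics}

Let $X^\circ$ be the affine surface $w^2=z^3+F(t)$. We write its points as $Q=(t,z,w)$, and points of $X$ as $R=[x:y:z':w']$. Define functions of $Q$ by
\begin{gather*}
Z=z^3,\qquad \Sigma=At^6,\qquad h=z^3+B,\qquad \psi=z^4+4Bz,\\
\Delta=16B^2\Sigma^2-8B(Z^2-10BZ-2B^2)\Sigma+Z(Z+4B)^3,\\
\Phi=8\Sigma(Z-2B)-(Z+4B)^2 .
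\end{gather*}
Let $V\subset X^\circ$ be the open set where $tzwhF(t)\Delta\Phi\neq0$. For $wh\neq0$, let $\Gamma_Q$ be the plane cubic
\begin{equation}\label{eq:Gamma}
8h^2(t^3y^3-x^3)=(Au^2+3\psi y^2)(wu+3z^2t^3y)
\end{equation}
in the coordinates $[x:y:u]$, with the marked point $R_0=[t:1:-3z^2t^3/w]$. This is a model of the curve of \cite{DW}, which comes from a tangent plane section of the cubic surface $w^2=z^3+As^2+B$, where $s=t^3$. Put
\[
L(Q,R)=2ww'-2At^3x^3-3z^2z'y+(z^3-2B)y^3 .
\]

\begin{lemma}\label{L:Gamma}
Let $Q\in X^\circ$ satisfy $wh\neq0$.
\begin{enumerate}
\item[(i)] There is a morphism $\iota_Q\colon\Gamma_Q\to X$ preserving $[x:y]$, whose image lies in the curve $L(Q,\cdot)=0$. Conversely, if $L(Q,R)=0$ and $z'\neq zy^2$, then $R=\iota_Q([x:y:u])$ for $u=2(wx^3-t^3w')/(z'-zy^2)$.
\item[(ii)] If $\Delta(Q)\neq0$, then $\Gamma_Q$ is smooth, and its Jacobian $J_Q$ is $E_{\kappa\Delta(Q)}$ for a constant $\kappa\in\Q^\times$.
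\item[(iii)] Let $\gamma(Q)=3R_0-H\in J_Q$, where $H$ is the class of a line. Then $\gamma(Q)\neq0$ for $Q\in V$.
\item[(iv)] If $\Gamma_Q$ is integral, then $F(x/y)$ has a simple zero on its normalization.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $v=-(Au^2+3\psi y^2)/4h$ and $z'=zy^2+v$. Treating $\sqrt A$ as a formal square root, define $w'$ by
\begin{equation}\label{eq:iota}
w'+x^3\sqrt A=(w+t^3\sqrt A)\Bigl(y^3+\frac{v(3z^2y+u\sqrt A)}{2h}\Bigr).
\end{equation}
The $\sqrt A$-part of this equation is \eqref{eq:Gamma}. Taking norms gives $w'^2-Ax^6=z'^3+By^6$. Since $[0:0:1]\notin\Gamma_Q$, we obtain a morphism. Multiplying \eqref{eq:iota} by $w-t^3\sqrt A$ gives $L=0$ and $wx^3-t^3w'=uv/2$. Conversely, these two relations with $v=z'-zy^2\neq0$ imply \eqref{eq:iota}, and taking norms recovers the formula for $v$.

(ii) The curve is $8h^2x^3+C(u,y)=0$, where
\[
C=Awu^3+3Az^2t^3u^2y+3\psi wuy^2+t^3(z^6+20Bz^3-8B^2)y^3 .
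\]
Using $w^2=\Sigma+h$, one finds that $C$ has discriminant $-108Ah^2\Delta$. The Jacobian of $x^3=C_1(u,y)$ is $E_d$, with $d$ a constant multiple of the discriminant of $C_1$ \cite{Fisher}. For $C_1=-C/8h^2$ we get a constant multiple of $\Delta/h^6$.

(iii) The flexes are the points where $x$ or the Hessian of $C$ vanishes. At $R_0$, the Hessian is a nonzero constant times $h^2z^2\Phi/w^2$.

(iv) The map $x/y$ has degree $3$. By Riemann--Hurwitz it cannot be totally ramified over all six roots of $F$.
\end{proof}

\begin{lemma}\label{L:D}
The curve $\calD\subset X^\circ$ defined by $\Delta=0$ is geometrically integral, and $t,z,w,h$ are nonconstant on it. For general $Q\in\calD$, the curve $\Gamma_Q$ is a cuspidal cubic, and $R_0$ is a smooth point that is not a flex.
\end{lemma}

\begin{proof}
We may work over $\overline\Q$ and take $A=B=1$. As a polynomial in $\Sigma$, $\Delta$ has discriminant $256(1-2Z)^3$. So $\Delta=0$ is an integral curve in the $(Z,\Sigma)$-plane, with the parametrization
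\[
Z=\frac{1-v^2}{2},\qquad \Sigma=\frac{(v-1)(v+3)^3}{16},\qquad Z+\Sigma+1=\frac{(v+1)^2(v^2+6v-3)}{16}.
\]
We obtain $\calD$ by extracting a cube root, a sixth root and a square root of these three functions, respectively. Their valuations at a root of $v^2+6v-3$, at $v=-1$ and at $v=1$ show that this Kummer extension has full degree $36$. This proves the first sentence.

The discriminant of a binary cubic vanishes to order at least two at a cube, and $\Delta$ is reduced. Hence $C$ has exactly a double root for general $Q\in\calD$, and $\Gamma_Q$ is cuspidal. Its cusp and its flex both lie on $x=0$, whereas $R_0$ does not.
\end{proof}

We will travel backwards from a point $R\in X$ along the curve
\[
\calQ_R=\{Q\in X^\circ: L(Q,R)=0\}.
\]
We say that $R$ is \defi{good} if $\calQ_R$ is geometrically integral, meets $V$, is not contained in $z'=zy^2$, and has a smooth point at which $\Delta|_{\calQ_R}$ has a simple zero.

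\begin{lemma}\label{L:polar}\
\begin{enumerate}
\item[(i)] The cusps are good, and so is a general point of \emph{every} fiber.
\item[(ii)] For any dense open $U\subseteq X$, there are only finitely many $R$ such that $\calQ_R$ is integral and disjoint from $U$.
\item[(iii)] For general $R$, each of $\Delta$ and $F(t)$ has a simple zero at a smooth point of $\calQ_R$ where the other does not vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Again take $A=B=1$. The functions $w,t^3,z^2,z^3-2$ are linearly independent, and the units on $X^\circ$ are constant. So an integral curve $\calQ_R$ determines $[w':x^3:z'y:y^3]$, and hence $R$ up to finitely many choices. This proves (ii).

Note that if $\calQ_R$ meets a fixed curve transversally at some point, then the same is true for all $R$ in a Zariski neighborhood: the incidence scheme is \'etale over $X$ at that point.

For a cusp $R=[\theta:1:0:0]$, the curve $\calQ_R$ is given by $2\theta^3t^3=Z-2$ and $w^2=Z(8-Z)/4$. It is an integral Kummer cover of the $Z$-line, \'etale away from $0,2,8,\infty$. On it,
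\[
\Delta=4Z(Z^3-6Z^2+39Z-8),\quad F(t)=\frac{Z(4-Z)}{4},\quad \Phi=-2(Z-2)^3-(Z+4)^2 .
\]
The cubic factor of $\Delta$ is separable and does not vanish at $0,2,4,8$. Thus the cusps are good and have the property in (iii), which then holds for general $R$.

The curve $\calQ_O$ is $w=0$. On it, $t$ has a simple zero, and so does $\Delta=Z^2(Z^2+20Z-8)$. Since every fiber passes through $O$, both functions have a simple zero on $\calQ_R$ for a general point $R$ of any fiber.

It remains to prove integrality for such $R$. The curve $\calQ_R$ is the cover $t^3=s$ of a curve in the coordinates $(s,z,w)$. Since $t$ has a simple zero, it suffices to show that the latter curve is integral. Put $\eta=wx^3-sw'$. For general $R$ on a fiber we have $w'^2\neq x^6$, so we may replace the coordinates $s,w$ by $\eta$ and $ww'-sx^3$. If $y=0$, the curve becomes $\eta^2=-z'^3(z^3+1)$. If $y=1$, it becomes
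\[
4\eta^2=(z-z')^2(z^4-4z'z^3-8z-4z'),
\]
and the quartic is a square only when $z'^3=-1$. In both cases the curve is integral and $z$ is nonconstant on it. Together with (ii), this proves (i).
\end{proof}

To pass from one fiber to another we use the curve
\[
C_{s,s'}=\{(Q,u): Q\in X_s\cap V,\ [s':1:u]\in\Gamma_Q\}.
\]

\begin{lemma}\label{L:bridge}
For $(s,s')$ in a dense open subset $\Omega$ of the affine plane, the following hold.
\begin{enumerate}
\item[(i)] The fibers $X_s,X_{s'}$ are smooth, and $C_{s,s'}$ is geometrically integral.
\item[(ii)] The function $\Delta$ has a simple zero on $X_s$, and on the smooth completion of $C_{s,s'}$.
\item[(iii)] The map $C_{s,s'}\to X_{s'}$ induced by $\iota_Q$ is nonconstant.
\item[(iv)] The cover $\lambda^6=\Delta$ of $C_{s,s'}$ has a rational place above $O\in X_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $s$ be generic and $k=\overline{\Q(s)}$. The curves $C_{s,s'}$ are level sets of the cubic polynomial
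\[
G=(Au^2+3\psi)(wu+3z^2s^3)/h^2\in k(X_s)[u].
\]
Suppose that the generic level set is not geometrically integral. Then $k(G)$ is not algebraically closed in $k(X_s)(u)$, and by L\"uroth's theorem $G=\rho(G_1)$ for some $\rho$ of degree $3$ defined over $k$. Since $G$ is a polynomial in $u$, we may take $\rho$ to be a polynomial and $G_1$ to be linear in $u$. Then $w/h^2$ is a cube in $k(X_s)$. This is false, because it has a simple zero.

(ii) By Lemma~\ref{L:D}, a general fiber $X_s$ meets $\calD$ transversally at a point where $wh\neq0$. Above this point the cubic equation for $u$ is separable for general $s'$.

(iii) Otherwise $L(\cdot,R)$ would vanish on $X_s$ for some $R$ with $y=1$. This is impossible, since $1,z^2,z^3,w$ are linearly independent on $X_s$.

(iv) Choose a local parameter $\epsilon$ at $O$ with $z\sim\epsilon^{-2}$ and $w\sim\epsilon^{-3}$, and put $u=\epsilon^{-4}u_1$. Modulo $\epsilon$, the equation of $C_{s,s'}$ becomes $u_1(Au_1^2+3)=0$, which has the simple root $0$. Moreover $\Delta\sim\epsilon^{-24}$ is a sixth power in the completion.
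\end{proof}

We call $s$, or the fiber $X_s$, \defi{admissible} if $s$ lies in the image of $\Omega$ under the first projection. This excludes finitely many fibers.

\section{A Stepanov-type bound}\label{S:stepanov}

The notation in this section is independent of the rest of the paper.

\begin{proposition}\label{P:stepanov}
For each $g$ there is a constant $\beta$ with the following property. Let $C$ be a smooth projective curve of genus at most $g$ over an algebraically closed field of characteristic $p$. Let $f_1\colon C\to E$ and $f_2\colon C\to E'$ be maps to elliptic curves, of degree at most $h$, and suppose that the pullbacks $\eta_1,\eta_2$ of invariant differentials are linearly independent. If $K\geq2$ is an integer with $K^\beta h\leq p$, then
\[
N:=\#\{c\in C: f_1(c)=0,\ f_2(c)=0\}\leq \frac{4h}{K}+K^\beta .
\]
\end{proposition}

\begin{proof}
Implied constants depend only on $g$. Put $J=E\times E'$ and $f=(f_1,f_2)$, and let $\mathcal M=\calO(0)\boxtimes\calO(0)$ on $J$. We measure degrees on $C\times J$ using the very ample product of $\mathcal M^3$ with a line bundle of degree $2g+1$ on $C$. For $a\in J$, let $G_a\subset C\times J$ be the graph of $f-a$. It has degree $O(h)$, and $N\leq\deg f_1\leq\deg G_0$.

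Choose a nonconstant function $\xi$ on $C$ of degree at most $g+1$; it is separating if $\beta$ is large. Put $\theta_i=\eta_i/d\xi$. There is an effective divisor $D$ of degree $O(1)$ such that the functions $\theta_i$ and the vector field $d/d\xi$ have poles bounded by $D$, the derivation $d/d\xi$ maps $H^0(nD)$ into $H^0((n+1)D)$, and $\xi$ is \'etale outside $D$. Let $\partial_1,\partial_2$ be the invariant vector fields dual to the chosen differentials. Then
\[
\nabla=d/d\xi+\theta_1\partial_1+\theta_2\partial_2
\]
is tangent to every $G_a$.

\emph{The auxiliary section.} Let $\phi_1,\dots,\phi_{K^2}$ be a basis of $H^0(J,\mathcal M^K)$. We look for a nonzero $\Psi=\sum a_j\phi_j$, with $a_j$ rational functions on $C$, such that
\begin{equation}\label{eq:aux}
(u,c)\longmapsto\sum_j a_j(u)\,\phi_j\bigl(f(u)-f(c)\bigr)
\end{equation}
vanishes to order at least $K^2-1$ along the diagonal of $C\times C$. Differentiate $i$ times with respect to $c$, for $0\leq i<K^2-1$, and put $c=u$. This gives $K^2-1$ linear equations in the $a_j$, and the $i$-th has coefficients in $H^0(iD)$. By Cramer's rule there is a nonzero solution with $a_j\in H^0(K^4D)$. Since $K^2\leq p$, it has the required vanishing.

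If $f(c)=0$, then the restriction of \eqref{eq:aux} to $C\times\{c\}$ is $\Psi|_{G_0}$. So $\Psi|_{G_0}$ has $N$ zeros of order at least $K^2-1$. If it is nonzero, then $(K^2-1)N\leq2Kh+O(K^4)$, and we are done.

\emph{The degenerate case.} Otherwise $G_0$ lies on an integral surface $W$ of degree $O(K^4)$. If $W$ does not contain $C\times\{0\}$, then $N=O(K^4)$ by B\'ezout's theorem. So assume that it does.

Applying $\nabla$ to local equations of $W$ gives a section of $\calO_W(W+D\times J)$ that vanishes on $G_0$. If this section is nonzero, then $\deg G_0=O(K^8)$ by the Hodge index theorem, and we are done.

If it is zero, then the ideal of $W$ is stable under $\nabla$ away from $D\times J$. Let $c\notin D$. Along the curve $G_{f(c)}$, every function in this ideal has all its derivatives equal to zero at $(c,0)$. It therefore vanishes there to order at least $p$. For large $\beta$ we have $\deg W\cdot\deg G_{f(c)}<p$, so $G_{f(c)}\subset W$ by B\'ezout's theorem. As $c$ varies, we find that the fiber of $W$ over a general $u\in C$ contains $f(u)-f(C)$. Hence $f(C)$ has degree $O(K^4)$.

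Finally, $\eta_2/\eta_1$ is a nonconstant function of degree at most $2g-2$, and it is pulled back from $f(C)$. So $C\to f(C)$ has degree $O(1)$, and $N\leq\deg f_1=O(K^4)$.
\end{proof}

\section{Regular points}\label{S:regular}

\subsection*{Notation}
Fix a nonempty separated set $S$ of primes greater than $p_0$. We work at one of two levels: either $\Lambda_p=\F_p$ for all $p\in S$, or $\Lambda_p=\Z_p$ for all $p\in S$.

The curves to which we apply the lemmas of this section lie in finitely many algebraic families that depend only on $X$. Their genera, their numbers of missing points and the degrees of the relevant maps are therefore $O(1)$; we say that such data have \defi{bounded complexity}. The properties established in \S\ref{S:cubics} are constructible, so they persist modulo $p$ when $p_0$ is large. Words such as ``good'' and ``admissible'', applied to a $\Lambda_p$-point, refer to its reduction. No constant depends on $S$.

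Put $M=12\prod_{p\in S}\prod_d m_{p,d}$. Since $S$ is separated, the sets $\calL_p$ are pairwise disjoint and contain no prime factor of $M$. For $d\in\Lambda_p$, let $G$ be the group of $\Lambda_p$-points of the smooth locus of $E_d$, and put $G^\sharp=MG$. We say that $P\in G$ is \defi{regular} if $MP$ generates $G^\sharp$ topologically. There are two cases.
\begin{itemize}
\item If $d$ is a unit, then by (T2), $G^\sharp$ is $\Z/n_{p,d}$ at level $\F_p$ and $\Z/n_{p,d}\times\Z_p$ at level $\Z_p$.
\item If $d$ is not a unit, then $G^\sharp=G\cong\Lambda_p$. Indeed, for $p>7$, the group of smooth $\Z_p$-points of any Weierstrass cubic with cuspidal reduction is isomorphic to $\Z_p$ \cite{KP}.
\end{itemize}
Thus the order of $G^\sharp$ involves only primes of $\calL_p$. By the Chinese remainder theorem:
\begin{equation}\label{eq:crt}
\text{if each $P_p\in G_p$ is regular, then $(MP_p)_{p\in S}$ generates $\textstyle\prod_{p\in S}G_p^\sharp$ topologically.}
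\end{equation}

\subsection{Sextic covers and characters}\label{ss:covers}
Let $C/\F_p$ be a geometrically integral curve, let $d$ be a function on $C$ with a simple zero, and let $b$ be a point of $E_d$ over the function field. For $\delta\in\F_p^\times$, the cover $C_\delta\colon\delta\lambda^6=d$ is geometrically integral. Dividing the coordinates of $b$ by $\lambda^2$ and $\lambda^3$ gives a morphism $C_\delta\to E_\delta$, which we also call $b$. We extend it additively to divisors.

Let $\sigma$ multiply $\lambda$ by a primitive sixth root of unity. Then $b\circ\sigma=\alpha\circ b$, where $\alpha$ is an automorphism of $E_\delta$ with $\alpha+\alpha^{-1}=1$. This has two consequences.
\begin{enumerate}
\item[(a)] If $b\neq0$, then $b\colon C_\delta\to E_\delta$ is nonconstant, because $\alpha-1$ is invertible.
\item[(b)] If $e$ is an $\F_p$-rational divisor on $C_\delta$, then so is $e^\dagger=\sigma e+\sigma^{-1}e-e$. It has the same image in $C$ as $e$, and $b(e^\dagger)=0$.
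\end{enumerate}
The same holds for a geometrically integral fiber product of two such covers, with $\sigma$ acting on both.

We use Weil's bound in the following form. If $C/\F_p$ is a smooth projective geometrically integral curve of genus $g$, and $\chi$ is a character of finite order of $\Pic C$ that is nontrivial on $\Pic^0C$, then
\[
\Bigl|\sum_{c\in C(\F_p)}\chi(c)\Bigr|\leq(2g-2)\sqrt p .
\]
Note that if $b\colon C\to E$ is nonconstant, then $b(\Pic^0C)\supseteq(\deg b)E(\F_p)$.

\subsection{Finding regular points}

\begin{lemma}\label{L:sieve}
Let $\calC$ be a smooth curve over $\Lambda_p$ with geometrically integral special fiber, and let $C$ be the smooth completion of that fiber. Let $f_1,f_2,b_1,b_2$ be morphisms from $\calC$ to curves $E_d$ with $d\in\Lambda_p^\times$. Suppose that these data have bounded complexity, and that
\begin{enumerate}
\item[(i)] some rational divisor $e$ of degree one on $C$ satisfies $f_1(e)=0$ and $f_2(e)=0$;
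\item[(ii)] $b_1$ and $b_2$ are nonconstant on $C$.
\end{enumerate}
Then there is $c\in\calC(\Lambda_p)$ such that each $f_i(c)$ lies in the subgroup $E_d(\Lambda_p)^\sharp$ of its target, and each $b_i(c)$ is regular. We may also require $c$ to avoid any $O(1)$ given residue classes.
\end{lemma}

\begin{proof}
The condition on $f=(f_1,f_2)$ depends only on the reduction of $c$. It says that $f(c)$ lies in a subgroup of index $m\leq\exp(2(\log p)^{2/3})$, and $m$ is prime to $\calL_p$. Let $N$ be the number of $c\in C(\F_p)$ that satisfy it. Detect the subgroup by characters $\chi$. If $\chi\circ f$ is trivial on $\Pic^0C$, then it is identically $1$, by (i). Otherwise Weil's bound applies. Hence
\[
N\geq p/m-O(\sqrt p)\geq p^{3/4}.
\]

Let $E$ be the target of $b_i$, let $\ell\in\calL_p$ divide $\#E(\F_p)$, and let $\chi'$ be a character of $E(\F_p)$ of order $\ell$. Since $\ell\nmid m\deg b_i$, the $m$-th power of $(\chi\circ f)(\chi'\circ b_i)$ is nontrivial on $\Pic^0C$. So Weil's bound applies to this character, and only $N/\ell+O(\sqrt p)$ of our $N$ points have $b_i(c)\in\ell E(\F_p)$. There are $O(\log p)$ primes $\ell$ to consider, all greater than $Y_p$. Thus at least $N/2$ points satisfy all the conditions at level $\F_p$.

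At level $\Z_p$, choose such a point at which $b_1$ and $b_2$ are \'etale. It has $p$ lifts modulo $p^2$. For each $i$, exactly one of them makes the $\Z_p$-component of $b_i(c)$ divisible by $p$. Any other lift will do.
\end{proof}

\subsection{Making orders grow}

\begin{lemma}\label{L:growth}
There is a constant $\varepsilon>0$ with the following property. Let $C/\F_p$ be a smooth projective curve of genus one, let $d$ be a function on $C$ with a simple zero, and let $b\neq0$ be a point of $E_d$ over the function field, all of bounded complexity. Let $T\subseteq C(\F_p)$ be a coset of a subgroup $H$ of $\Jac(C)(\F_p)$ of order $m\geq p^{1/4}$. Then, for all but a proportion $O((\log p)/Y_p)$ of the points $c\in T$, we have $d(c)\in\F_p^\times$ and
\begin{enumerate}
\item[(i)] $b(c)$ has order at least $m^{1+\varepsilon}$, if $m\leq p^{3/4}$;
\item[(ii)] $b(c)$ is regular, if $m>p^{3/4}$.
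\end{enumerate}
\end{lemma}

\begin{proof}
Apart from $O(1)$ exceptions, each $c\in T$ lifts to $C_\delta(\F_p)$ for one of at most six values of $\delta$. So we may fix $\delta$.

(i) By (T1) and (T2), the group $E_\delta(\F_p)$ has $p^{o(1)}$ cyclic subgroups. Let $H'$ be one of order less than $m^{1+\varepsilon}$. Consider the maps
\[
f_1\colon C_\delta\to C\to C/H,\qquad f_2\colon C_\delta\xrightarrow{\ b\ }E_\delta\to E_\delta/H',
\]
where the image of $T$ is taken as the origin of $C/H$. They are separable of degree $O(m^{1+\varepsilon})$. The pulled-back differentials are eigenvectors of $\sigma$ with distinct eigenvalues, so they are independent.

Let $\beta$ be as in Proposition~\ref{P:stepanov}, and take $\varepsilon=1/(12\beta+4)$ and $K=\lceil m^{3\varepsilon}\rceil$. Then $K^\beta m^{1+\varepsilon}=O(m^{5/4})=O(p^{15/16})$, so the proposition applies. It shows that only $O(m^{1-2\varepsilon})$ points above $T$ are mapped into $H'$ by $b$. Summing over $H'$ gives $O(m^{1-\varepsilon})$ exceptions.

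(ii) Let $\ell\mid n_{p,\delta}$ be prime. For $e\in\Pic^0C_\delta$, the class $e-e^\dagger$ maps to $0$ in $\Jac(C)$ and to $b(e)$ in $E_\delta$, by \S\ref{ss:covers}(b). So the product of any character of $\Jac(C)(\F_p)$ with a character of order $\ell$ of $E_\delta(\F_p)$ is nontrivial on $\Pic^0C_\delta$. By Weil's bound, at most $6m/\ell+O(\sqrt p)$ points above $T$ are mapped into $\ell E_\delta(\F_p)$. Now sum over $\ell$.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:main}

Rational torsion points on the curves $E_d$ have order dividing $6$. Since $X(\Q)$ is Zariski dense, we can choose $P_0$ of infinite order on an admissible fiber.

Let $\calA$ be the closure of the image of $X(\Q)$ in $\prod_{p\in S}X(\Lambda_p)$. For $n\in\Z$, the maps
\[
P\mapsto nP\qquad\text{and}\qquad Q\mapsto\iota_Q(R_0+n\gamma(Q))
\]
are defined over $\Q$. The first is a morphism away from $O$ and the cusps, and the second is a morphism on $V$. So \eqref{eq:crt} gives two ways of moving inside $\calA$.
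\begin{enumerate}
\item[(M1)] Suppose that $(P_p)\in\calA$ and that each $P_p$ is a regular point of the group $G_p$ of its fiber. Then $\calA$ contains $\prod G_p^\sharp$ and $\prod(P_p+G_p^\sharp)$.
\item[(M2)] Suppose that $(Q_p)\in\calA$, that $Q_p\in V(\Lambda_p)$, and that each $\gamma(Q_p)$ is regular. Then $\calA$ contains $\prod\iota_{Q_p}\bigl(R_0+J_{Q_p}(\Lambda_p)^\sharp\bigr)$.
\end{enumerate}
In both moves the choices at different primes are independent.

\begin{lemma}\label{L:back}
Let $U\subseteq X$ be a fixed dense open set, and let $R\in X(\Lambda_p)$ be good. Suppose that $\calQ_R$ meets $U$ modulo $p$. Then there is $Q\in(U\cap V)(\Lambda_p)$ such that $\gamma(Q)$ is regular and
\[
R\in\iota_Q\bigl(R_0+J_Q(\Lambda_p)^\sharp\bigr).
\]
If $R$ also has the property of Lemma~\ref{L:polar}(iii) modulo $p$, we may require in addition that $Q\in X_{t(Q)}(\Lambda_p)^\sharp$.
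\end{lemma}

\begin{proof}
Over a dense open subset of $\calQ_R$, Lemma~\ref{L:Gamma}(i) lifts $R$ to a point $\widetilde R\in\Gamma_Q$. Apply Lemma~\ref{L:sieve} to the cover $\lambda^6=\Delta$, with
\[
f_1=\widetilde R-R_0,\qquad f_2=0,\qquad b_1=b_2=\gamma,
\]
all regarded as maps to $E_\kappa$. A curve over a finite field has a divisor $e$ of degree one, and $e^\dagger$ satisfies hypothesis (i). Hypothesis (ii) holds by \S\ref{ss:covers}(a) and Lemma~\ref{L:Gamma}(iii).

For the last assertion, adjoin also a sixth root of $F(t)$. The resulting cover is geometrically integral by Lemma~\ref{L:polar}(iii). Take $f_2$ to be the map to $E_1$ defined by the point $Q$ of $E_{F(t)}$.
\end{proof}

\begin{proposition}\label{P:spread}
At either level, suppose that $\calA$ contains a tuple of regular points on admissible fibers. Then $\calA$ contains every tuple $(R_p)$ such that no $R_p$ reduces to a cusp.
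\end{proposition}

\begin{proof}
\emph{Step 1: general fibers.} Let $X_{s_p}$ be the given fibers. By (M1), $\calA$ contains $\prod X_{s_p}(\Lambda_p)^\sharp$. Choose any $s'_p\in\Lambda_p$ with $(s_p,s_p')\in\Omega$ modulo $p$; this excludes $O(1)$ residue classes. Write $\widetilde R=[s_p':1:u]$, and apply Lemma~\ref{L:sieve} to the cover $\lambda^6=\Delta$ of $C_{s_p,s'_p}$, with
\[
f_1=Q\in X_{s_p},\qquad f_2=\widetilde R-R_0,\qquad b_1=\gamma,\qquad b_2=\iota_Q(\widetilde R)\in X_{s'_p}.
\]
If $e$ is the rational place of Lemma~\ref{L:bridge}(iv), then $e^\dagger$ satisfies hypothesis (i). Hypothesis (ii) follows from \S\ref{ss:covers}(a) and Lemma~\ref{L:bridge}(iii). By (M2), $\calA$ contains a tuple of regular points on the fibers $X_{s'_p}$. By (M1), it contains $\prod X_{s'_p}(\Lambda_p)^\sharp$.

\emph{Step 2: general points.} Let $U_0\subseteq X$ be a dense open set of good points with the property of Lemma~\ref{L:polar}(iii). Shrinking $U_0$, we may assume that $t$ is nonconstant on $\calQ_R$ for $R\in U_0$. Given $R_p\in U_0(\Lambda_p)$, take $Q_p$ as in the last assertion of Lemma~\ref{L:back}. We may arrange that $t(Q_p)$ avoids the classes excluded in Step~1, so that $(Q_p)\in\calA$. By (M2), $\calA$ contains $\prod U_0(\Lambda_p)$.

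\emph{Step 3: all points but the cusps.} By Lemma~\ref{L:polar}(i) and (ii), there is an open set $U_1\subseteq X$ meeting every fiber, such that every $R\in U_1$ is good and has $\calQ_R\cap U_0\neq\emptyset$. By Lemma~\ref{L:back} and (M2), $\calA$ contains $\prod U_1(\Lambda_p)$.

Now suppose that $R_p$ does not reduce to a cusp. Then it belongs to the group $G_p$ of a fiber. The regular elements of the coset $R_p+G_p^\sharp$ occupy more than $\sqrt p$ residue classes, and only $O(1)$ points of the reduced fiber lie outside $U_1$. So the coset contains a regular point $R'_p\in U_1(\Lambda_p)$. Applying (M1) to $(R'_p)$ gives $(R_p)\in\calA$.
\end{proof}

We now verify the hypothesis of this proposition, first at level $\F_p$ and then at level $\Z_p$.

\begin{proposition}\label{P:modp}
At level $\F_p$, the set $\calA$ contains a tuple of regular points on admissible fibers.
\end{proposition}

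\begin{proof}
Let $P$ be a rational point that, modulo each $p\in S$, lies on an admissible fiber and has order at least $p^{1/4}$. By (T3), $P_0$ is such a point.

Choose $n$ uniformly at random modulo the product of these orders, and put $Q=nP$. Modulo each $p$, the point $Q$ is uniformly distributed on the subgroup generated by $P$. Apply Lemma~\ref{L:growth} to the fiber, with $d=\kappa\Delta$ and $b=\gamma$. The probability that its conclusion fails for some $p\in S$, or that $Q\notin V$ modulo some $p\in S$, is
\[
O\Bigl(\sum_{p\in S}\frac{\log p}{Y_p}\Bigr).
\]
This is less than $1$, because $S$ is separated and $p_0$ is large. So a single $n$ works for all $p\in S$.

Next, apply the lemma in the same way to the coset $R_0+\langle\gamma(Q)\rangle$ on $\Gamma_Q$, with $d=F(x/y)$ and $b=\iota_Q$; here we use Lemma~\ref{L:Gamma}(iv). We obtain a new rational point $\iota_Q(R_0+n'\gamma(Q))$ that lies on an admissible fiber modulo each $p\in S$.

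At each of these steps, an order $m\leq p^{3/4}$ is replaced by one that is at least $m^{1+\varepsilon}$, and a point of order greater than $p^{3/4}$ is replaced by a regular point. Regular points have order greater than $p^{3/4}$, by (T1). After boundedly many steps we therefore have a point that is regular modulo every $p\in S$.
\end{proof}

\begin{proposition}\label{P:padic}
At level $\Z_p$, the set $\calA$ contains a tuple of regular points on admissible fibers.
\end{proposition}

\begin{proof}
By Lemma~\ref{L:D} and Weil's bound, for each $p\in S$ there is a point of $\calD(\F_p)$ with $twh\neq0$ at which the last sentence of that lemma holds. By Propositions~\ref{P:spread} and~\ref{P:modp}, some $Q\in X(\Q)$ has these points as its reductions.

We claim that the rational points of $\Gamma_Q$ are dense in $\prod_{p\in S}\Gamma_Q^{\mathrm{sm}}(\Z_p)$. If $\Delta(Q)=0$, then $\Gamma_Q$ is a rational curve, and this is weak approximation on $\PP^1$. Otherwise, $(\Gamma_Q,R_0)$ is isomorphic over $\Z_p$ to a Weierstrass cubic with cuspidal reduction, so $\Gamma_Q^{\mathrm{sm}}(\Z_p)\cong\Z_p$. The rational point $R_0+\gamma(Q)$ has nonzero reduction in this group, because $R_0$ is not a flex modulo $p$. So it generates each factor, and hence the product.

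Now apply Lemma~\ref{L:sieve} to the cover $\lambda^6=F(x/y)$ of $\Gamma_Q^{\mathrm{sm}}$, with $f_1=f_2=0$ and $b_1=b_2=\iota_Q$. This is allowed by Lemma~\ref{L:Gamma}(iv) and \S\ref{ss:covers}(a). For each $p$ we obtain a point of $\Gamma_Q^{\mathrm{sm}}(\Z_p)$ whose image is a regular point on an admissible fiber. By the claim, the tuple of these images lies in $\calA$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Propositions~\ref{P:spread} and~\ref{P:padic}, at level $\Z_p$ the set $\calA$ contains $\prod V(\Z_p)$. It remains to include the residue classes of the cusps and the real place.

Let $W_v\subseteq X(\Q_v)$ be nonempty open sets, for $v\in S\cup\{\infty\}$. Choose $R_v\in W_v$, with $y\neq0$ and of infinite order on a smooth fiber. If $R_p$ reduces to a cusp, put $R'_p=R_p$. Otherwise choose a good regular point $R'_p\in R_p+G_p^\sharp$, as in Step~3 above. In both cases $R'_p$ is good, by Lemma~\ref{L:polar}(i), and has infinite order.

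Any smooth curve $E_d/\Q_p$ has good or additive reduction, and its component group has order at most $4$. So the order of $M E_d(\Q_p)$ involves only primes of $\calL_p$. Hence \eqref{eq:crt} remains true if we replace $G_p^\sharp$ by the closure of $\Z MR'_p$ at the primes where $R_p$ reduces to a cusp. It follows that there is an integer $n$ with $nR'_p\in W_p$ for all $p\in S$.

By Lemma~\ref{L:back}, there are points $Q_p\in V(\Z_p)$ and an integer $k$ such that $\iota_{Q_p}(R_0+k\gamma(Q_p))$ is as close as we like to $R'_p$ for all $p\in S$. Choose $Q\in X(\Q)$ sufficiently close to $(Q_p)$. Then the rational point $R=\iota_Q(R_0+k\gamma(Q))$ has infinite order and satisfies $nR\in W_p$ for all $p\in S$. The point $\gamma(Q)$ also has infinite order, since its reductions are regular.

These conditions on $R$ persist if we change $k$ or $n$ by multiples of a sufficiently divisible integer. The real locus of a smooth curve $E_d$ is a circle, in which every infinite subgroup is dense. The map $x/y$ on $\Gamma_Q(\R)$ takes every real value, since \eqref{eq:Gamma} is cubic in $u$. So we may change $k$ to bring $t(R)$ so close to $t(R_\infty)$ that the fiber through $R$ meets $W_\infty$. We may then change $n$ so that $nR\in W_\infty$.
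\end{proof}

\section{Proof of Theorem~\ref{T:count}}\label{S:count}

If $p\equiv2\bmod 3$, then $\#E_d(\F_p)=p+1$. If $p\equiv1\bmod3$, then $\#E_d(\F_p)$ is the norm of $\pi-1$ for some Eisenstein integer $\pi$ of norm $p$. Hence a given integer $n$ occurs as $\#E_d(\F_p)$ for only $O(\tau(n))$ primes $p$, where $\tau$ is the divisor function. For $p\leq T$ we have $n\leq2T$. We deduce two bounds.
\begin{enumerate}
\item[(a)] If $\mathcal N$ is a set of integers, then $O\bigl((\#\mathcal N\cdot T\log^3T)^{1/2}\bigr)$ primes $p\leq T$ have some $\#E_d(\F_p)$ in $\mathcal N$. This follows from the Cauchy--Schwarz inequality.
\item[(b)] If $\ell\leq2T$ is prime, then $O((T\log T)/\ell)$ primes $p\leq T$ satisfy $\ell\mid p\prod_d\#E_d(\F_p)$.
\end{enumerate}

We may restrict to primes $p>\sqrt T$. Put $Y=\exp((\tfrac12\log T)^{1/3})$, so that $Y_p>Y$.

The number of $n\leq2T$ whose $y$-smooth part exceeds $z$ is $O(T\exp(-c_1\log z/\log y))$, for an absolute constant $c_1>0$ \cite[Theorem~07]{HT}. Also, only $O(T/Y)$ such $n$ are divisible by the square of a prime greater than $Y$. If $p\mid\#E_d(\F_p)$, then $\#E_d(\F_p)=p$ and $4p=1+3v^2$ for some integer $v$; this happens for $O(\sqrt T)$ primes. If (T3) fails, then $p$ divides the denominator of $nP_0$ for some $n\leq T^{1/4}$. That denominator has logarithm $O(n^2)$, so this happens for $O(T^{3/4})$ primes. By (a), the number of primes $p\leq T$ that are not typical is therefore
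\begin{equation}\label{eq:atypical}
O\bigl(T\exp(-c(\log T)^{1/3})\bigr).
\end{equation}

By (b), the number of pairs of primes in $(\sqrt T,T]$ that violate the divisibility condition in the definition of a separated set is
\[
O\Bigl(\sum_{\ell>Y}\frac{T^2\log^2T}{\ell^2}\Bigr)=O\Bigl(\frac{T^2\log^2T}{Y}\Bigr).
\]
For fixed $r$ and large $T$, the condition $\sum_{p\in S}Y_p^{-1/2}\leq1$ is automatic. Part (i) now follows from Theorem~\ref{T:main}, after decreasing $c$.

For (ii), we choose typical primes $p_j\equiv2\bmod3$ greater than $p_0$ inductively. We require that
\begin{itemize}
\item $p_j\equiv1\bmod\ell$ for every prime $\ell>3$ dividing $\prod_{1\leq i<j}p_i(p_i+1)$;
\item $Y_{p_j}>4^j$, and $Y_{p_j}>p_i+1$ for $1\leq i<j$.
\end{itemize}
Such a prime exists, by \eqref{eq:atypical} and the prime number theorem in arithmetic progressions. Every finite subset of $\mathcal P=\{p_1,p_2,\dots\}$ is separated, so Theorem~\ref{T:main} applies to it. \qed

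\end{document}
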